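\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Geometric Leaves of Symplectic Groupoids\\ via a Bidiagonal Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The space $\A_n$ of unipotent upper-triangular matrices carries a Poisson bracket and compatible
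cluster coordinates. Brodsky et al.\ proved that, for $n=5$ and $6$, coisotropic reduction by the
condition $\rank(A+A^\tp)\le4$ produces the cluster structures of the Teichm\"uller spaces
$\T_{2,1}$ and $\T_{2,2}$. We give a short proof that needs no computer algebra. It rests on a
factorization of $A+A^\tp$ into $n$ cyclic bidiagonal matrices with monomial entries. The components
of the rank condition correspond to singular factors and are permuted by exchanging factors. For
$n=5$, deleting the two outer factors leaves a Gram matrix that encodes two ideal pentagons. For
$n=6$, one component is the product of the torus of shear coordinates and a Lagrangian curve. We also
describe the geometric locus by rank and positivity conditions for every~$n$.
\end{abstract}

\section{Introduction}

Cluster coordinates on the space $\A_n$ of unipotent upper-triangular $n\times n$ matrices go back to
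Chekhov and Shapiro~\cite{CS}. This space is the set of objects of Bondal's symplectic
groupoid~\cite{Bondal}, from which it receives the \emph{Bondal Poisson bracket}. The construction
of~\cite{CS} provides a quiver with $\binom n2$ vertices and a Poisson map $x\mapsto A(x)$ from its
complex cluster torus $X_n$ to $\A_n$. The entries of $A(x)$ contain square roots, so $A(x)$ is
defined up to conjugation by a diagonal matrix of signs.

Hyperbolic geometry supplies another Poisson map to $\A_n$. Write $n=2g+s$ with $s\in\{1,2\}$.
Chekhov and Fock~\cite{CF} found geodesic functions $G_{ij}$ on the Teichm\"uller space $\T_{g,s}$
which are the entries of a Poisson map $\varphi\colon\T_{g,s}\to\A_n$. This map is invariant under a
hyperelliptic involution~$\iota$. Its image, the \emph{geometric locus}, satisfies the
\emph{rank condition}
\[
\rank\bigl(A+A^\tp\bigr)\le4 .
\]
Let $\D\subset X_n$ be the set of solutions of the rank condition. Let $\F_n$ be the field of
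rational functions in the shear coordinates of $\T_{g,s}$, with the Goldman bracket and the cluster
structure given by ideal triangulations. The main result of Brodsky, Chekhov, Dangwal, Hamlin, Lian,
Shapiro, Sottile and Zhan \cite[Sections 1 and 8, Appendices A and B]{B} can be formulated as follows.

\begin{Theorem}\label{thm:main}
Let $n=5$ or $6$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The set $\D$ has exactly $\lfloor n/2\rfloor$ irreducible components
$\D_1,\dots,\D_{\lfloor n/2\rfloor}$. They are coisotropic, and each is carried birationally onto any
other by a sequence of mutations and relabelings that preserves the quiver and the matrix~$A$.
\item[$(2)$] For $n=5$, the coisotropic reduction of each component is the Poisson field
$\F_5^{\,\iota}$, and it becomes $\F_5$ when one square root is adjoined. On $\D_2$, five shear
coordinates of one triangulation are cluster variables of one seed, and the other four are the roots
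of two explicit quadratic equations.
\item[$(3)$] For $n=6$, the coisotropic reduction of each component is the Poisson field $\F_6$.
On $\D_3$, the twelve shear coordinates of one triangulation are, up to sign, monomials in the cluster
variables.
\item[$(4)$] Under these identifications $A_{ij}=G_{ij}$. The points of $\D_{\lfloor n/2\rfloor}$ with
positive shear coordinates map onto the geometric locus for $n=6$, and onto a dense subset of it for
$n=5$.
\end{enumerate}
\end{Theorem}

Both the square root and the restriction to a dense subset for $n=5$ are present in~\cite{B}, where
three hypersurfaces are removed from $\T_{2,1}$. Theorem~\ref{thm:pos} below describes the geometric
locus with no exceptional set, for all~$n$.

The proof in~\cite{B} first treats one component. For $n=5$ this involves computing Poisson brackets
of expressions with radicals. The other components are then reached by mutation sequences constructed
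case by case. For $n=6$ a computer verifies that these sequences match the defining equations, two of
which have $108$ and $3888$ terms. Following an observation of Bershtein, Choi~\cite{Choi} replaced
this second step, for all $n$, by a birational Weyl group action. He proves that the action preserves
$A$ and combines this with the description of the rank condition by Casimirs coming from~\cite{CSH}.
This leaves the reduction of one component to be carried out separately.

We derive both steps, and the list of components, from one identity:
\[
A+A^\tp=W_1W_2\cdots W_n ,
\]
where each $W_k$ is a cyclic bidiagonal matrix with monomial entries. The component $\D_k$ arises when
$W_k$ is singular. The invariance of $A$ under the mutations in part~(1) becomes an identity for a
product of two such matrices. For $n=5$, the matrix $(G_{ij})$ turns out to have the same outer factors
as $A+A^\tp$, and no brackets of radicals have to be computed. For $n=6$, a monomial substitution in
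the initial seed performs the reduction. Apart from standard facts on mutations and shear coordinates,
we take from the literature only the two Poisson maps that occur in the statement. No result of
\cite{B}, \cite{CSH} or \cite{Choi} is used.

Several ingredients are known in other settings. Cyclic bidiagonal matrices are the \emph{whirls} of
Lam and Pylyavskyy~\cite{LP}. The exchange of two whirls is the geometric $R$-matrix, whose realization
by mutations along a cycle is due to Inoue, Lam and Pylyavskyy~\cite{ILP}. The same mutations were
found by Goncharov and Shen~\cite{GS}, and they give the reflections used in~\cite{Choi}. The view of
$(G_{ij})$ as a Gram matrix in the space of $2\times2$ matrices appears in \cite{B,FW}; see
also~\cite{CM}. Our factorization of Gram matrices of null vectors is the spinor-helicity
parametrization of particle physics; see~\cite{EPS}.

Section~\ref{sec:cluster} fixes the cluster conventions. Section~\ref{sec:shear} expresses shear
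coordinates through a Gram matrix, and Section~\ref{sec:fact} proves the factorization.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:solve}. The appendices treat the positivity
condition and give a short proof of the theorem of~\cite[Section 6]{B} on $\iota$-invariant geodesic
functions. We do not revisit the computations with the braid group in the appendices of~\cite{B}.

\section{Cluster mutations and Poisson geometry}\label{sec:cluster}

\subsection{Preliminaries}

A vertex of a quiver and its variable are denoted by the same letter. Each arrow $x\to x'$ contributes
$xx'$ to the bracket $\{x,x'\}$. The mutation at $u$ adds an arrow $x\to x'$ for every path
$x\to u\to x'$, reverses the arrows at $u$, and deletes $2$-cycles. It inverts $u$, divides $x$ by
$1+u^{-1}$ for each arrow $x\to u$, and multiplies $x'$ by $1+u$ for each arrow $u\to x'$. Mutations
are Poisson birational maps~\cite{GSV}. As in~\cite{B}, we write
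\[
\langle z_1\cdots z_k\rangle=(z_1\cdots z_k)^{1/2}
\Bigl(1+\frac1{z_1}+\frac1{z_1z_2}+\dots+\frac1{z_1\cdots z_k}\Bigr).
\]

\begin{Definition}
An irreducible subvariety with ideal $I$ in a Poisson torus is \emph{coisotropic} if
$\{I,I\}\subset I$. The Hamiltonian vector fields of the elements of $I$ are then tangent to it. Its
\emph{coisotropic reduction} is the field of those rational functions on it that are killed by these
vector fields, with the bracket computed from arbitrary extensions.
\end{Definition}

Both notions are preserved by a Poisson birational map that is an isomorphism near the generic point
of the subvariety.

\subsection{Mutations along a cycle}

Let $u_1\to u_2\to\dots\to u_N\to u_1$ be a cycle in a quiver; for $N=2$ its two arrows are understood
to cancel. Call a vertex $e$ outside the cycle an \emph{ear at $i$} if there are arrows
$u_{i+1}\to e\to u_i$. Assume that the only arrows at the $u_i$ are the single arrows of the cycle and
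of its ears, and that no vertex is an ear at two consecutive indices. Put
\[
f_i=1+u_i+u_iu_{i-1}+\dots+u_iu_{i-1}\cdots u_{i-N+2},\qquad r_i=\frac{u_if_{i-1}}{f_i}.
\]
Since $f_i-u_if_{i-1}=1-u_1\cdots u_N$ does not depend on $i$, we have
\begin{equation}\label{eq:r}
\frac{u_i}{r_i}+r_{i-1}=1+u_i,\qquad r_1\cdots r_N=u_1\cdots u_N .
\end{equation}
The next lemma is known \cite{GS,ILP}. We include a proof for completeness.

\begin{Lemma}\label{lem:cycle}
Let $\sigma$ be the map that, for every $i$, divides $u_i$ by $r_{i-1}r_i$ and multiplies each ear at
$i$ by~$r_i$. Then $\sigma$ is a composition of mutations at vertices of the cycle and one
transposition, and this composition preserves the quiver.
\end{Lemma}

\begin{proof}
For $N=2$, mutate at $u_1$ and $u_2$ and interchange them. The arrows created between ears cancel, so
the quiver is preserved. An ear at $1$ is multiplied by $(1+u_2)/(1+u_1^{-1})=r_1$, and $u_1$ becomes
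$u_2^{-1}=u_1/(r_1r_2)$. The same holds with $1$ and $2$ interchanged.

For $N>2$, mutate at $u_i$. This gives a cycle of length $N-1$ with a new arrow from
$u'_{i-1}=u_{i-1}/(1+u_i^{-1})$ to $u'_{i+1}=u_{i+1}(1+u_i)$. The ears at $i-1$ and $i$ are detached
from these two vertices, and $u_i^{-1}$ is the only ear of the new arrow, so the assumptions persist.
For the new cycle $f'_{i-1}=f_i/(1+u_i)$ and the other $f_j$ are unchanged. Hence $r'_{i-1}=r_{i-1}r_i$
and the other $r_j$ are unchanged. By~\eqref{eq:r}, $\sigma$ divides $1+u_i$ by $r_{i-1}$ and multiplies
$1+u_i^{-1}$ by~$r_i$. Thus the factors $r_{i-1}$ and $r_i$ cancel in the detached ears, $u_i^{-1}$ is
multiplied by $r'_{i-1}$, and $u'_{i-1}$, $u'_{i+1}$ are divided by $r_{i-2}r'_{i-1}$,
$r'_{i-1}r_{i+1}$. So in the new variables $\sigma$ is the corresponding map of the shorter cycle, and
we conclude by induction.
\end{proof}

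\section{Description of shear coordinates by two polygons}\label{sec:shear}

Indices are now taken modulo $n$. Take two ideal $n$-gons with vertices $p_1,\dots,p_n$ and
$q_1,\dots,q_n$, listed counterclockwise. Glue their $i$th sides by a matrix $F_i\in{\rm SL}_2$ with
\begin{equation}\label{eq:glue}
F_i(p_i)=q_{i+1},\qquad F_i(p_{i+1})=q_i .
\end{equation}
The result is a surface of genus $g$ with $s$ holes. Triangulations of the two polygons give an ideal
triangulation of it. If all diagonals issue from $p_1$ and $q_1$, the dual ribbon graph is the
graph $\Gamma_n$ of \cite{B,CF}. The involution $\iota$ interchanges the polygons and inverts every~$F_i$.

\begin{Definition}
A \emph{configuration} consists of two $n$-tuples $(p_i)$ and $(q_i)$, each of distinct points of
$\C\mathbb P^1$, and matrices $F_i\in{\rm SL}_2(\C)$ satisfying~\eqref{eq:glue}. It is considered up to
the action of ${\rm SL}_2\times{\rm SL}_2$.
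\end{Definition}

Let $[\cdot,\cdot]$ be the determinant on $\C^2$. The shear coordinate of the diagonal $\alpha\gamma$ of
a quadrilateral $\alpha\beta\gamma\delta$ is
$[\alpha,\beta][\gamma,\delta]\big/\bigl([\beta,\gamma][\alpha,\delta]\bigr)$. Up to the signs of the
$F_i$, shear coordinates identify configurations with a Zariski open subset of $(\C^*)^{3n-6}$. This
subset contains the positive orthant, which is $\T_{g,s}$. We use three standard facts
\cite{CF,Fock,GSV}.
\begin{enumerate}\itemsep=0pt
\item[(G1)] The Goldman bracket is given by the quiver with a counterclockwise $3$-cycle in every
triangle. Flips of the triangulation are its mutations.
\item[(G2)] Suppose a loop crosses the edges $z_1,\dots,z_k$, and the corners it cuts off carry the
arrows $z_1\to\dots\to z_k$ and $z_1\to z_k$. Then its geodesic function is $\langle z_1\cdots z_k\rangle$.
\item[(G3)] The functions $G_{ij}=\tr\bigl(F_j^{-1}F_i\bigr)$, $i<j$, satisfy the Bondal bracket. On
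$\T_{g,s}$ the signs of the $F_i$ are chosen so that all $G_{ij}$ are positive, and this
defines~$\varphi$.
\end{enumerate}

\begin{Definition}
Let $\HH_n$ be the set of complex symmetric $n\times n$ matrices of rank at most $4$ with zero diagonal
and no other zero entries. For a matrix $H$ with all $H_{i,i+1}\ne0$, let $W(H)$ have ones on the
diagonal, the entries $1/H_{i,i+1}$ in the $n$ cyclic positions $(i,i+1)$, and zeros elsewhere.
\end{Definition}

\begin{Lemma}\label{lem:gram}
There is a surjective map from configurations to $\HH_n$ such that
\begin{equation}\label{eq:gram}
(G_{ij})_{i,j=1}^n=W(H)\,H\,W(H)^\tp .
\end{equation}
Its fiber over a matrix of rank $4$ is one $\iota$-orbit. Changing the signs of the $F_i$ conjugates $H$
by the corresponding diagonal matrix of signs.

Suppose that the two polygons are triangulated alike. Let $v_i$ be the shear coordinate of the $i$th
side, lying in the triangle $(i,i+1,k)$. Let $h$, $h'$ be those of the two copies of the diagonal $ik$
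of a quadrilateral $(i,j,k,l)$. Then
\begin{equation}\label{eq:shear}
v_i=\frac{H_{i+1,k}}{H_{i,i+1}H_{ik}},\qquad
hh'=\frac{H_{ij}H_{kl}}{H_{jk}H_{il}},\qquad
(1+h)(1+h')=\frac{H_{ik}H_{jl}}{H_{jk}H_{il}} .
\end{equation}
\end{Lemma}

\begin{proof}
Equip the space of $2\times2$ matrices with the nondegenerate symmetric form $(X,Y)=\tr(\adj(Y)X)$.
Then $(X,X)=2\det X$ and $G_{ij}=(F_i,F_j)$. By~\eqref{eq:glue}, $F_i$ is uniquely the sum of a matrix
$w_i$ with kernel $p_i$ and image $q_i$ and a matrix with kernel $p_{i+1}$ and image $q_{i+1}$. The
latter is a multiple of $w_{i+1}$. Choose homogeneous coordinates so that $w_i=q_i[p_i,\cdot\,]$, and put
$H_{ij}=(w_i,w_j)$. Using $\det F_i=1$, we get
\begin{equation}\label{eq:w}
H_{ij}=[p_i,p_j][q_i,q_j],\qquad F_i=w_i+\frac{w_{i+1}}{H_{i,i+1}} .
\end{equation}
Thus $H\in\HH_n$ and \eqref{eq:gram} holds. Negating $F_i$ negates $w_i$ alone.

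Conversely, every $H\in\HH_n$ is the Gram matrix of some $2\times2$ matrices $w_i$. They are nonzero and
singular, hence of rank one, and \eqref{eq:w} defines a configuration. If $\rank H=4$, the $w_i$ are
unique up to an isometry of the form. The isometry group is generated by the maps $X\mapsto BXC^{-1}$,
with $B,C\in{\rm SL}_2$, and by $X\mapsto\adj X$. The last map interchanges the kernel and image of
$w_i$ and inverts $F_i$, so it acts as~$\iota$.

The $i$th side is the diagonal of the quadrilateral $(q_i,F_ip_k,q_{i+1},q_k)$, where
\[
F_ip_k=[p_i,p_k]\,q_i+\frac{[p_{i+1},p_k]}{H_{i,i+1}}\,q_{i+1}.
\]
This gives the formula for $v_i$. The other two formulas follow from \eqref{eq:w} and the Pl\"ucker
relation $1+h=[p_i,p_k][p_j,p_l]\big/\bigl([p_j,p_k][p_i,p_l]\bigr)$.
\end{proof}

\section{Log-canonical coordinates for $\A_n$: The factorization}\label{sec:fact}

Let $n\ge5$. We label the vertices of the $\A_n$-quiver of~\cite{CS} by $x_{ij}=x_{ji}$, where $i\ne j$
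in $\Z/n$. Its arrows are
\[
x_{ij}\to x_{i-1,j},\qquad x_{ij}\to x_{i,j-1},\qquad x_{ij}\to x_{i+1,j+1},
\]
where arrows to the nonexistent vertices $x_{ii}$ are omitted. For $k\le n/2$, the pairs with
$i-j=\pm k$ form \emph{layer~$k$}. The entries of the Chekhov--Shapiro matrix $A$ satisfy the Bondal
bracket, and they are determined by
\begin{equation}\label{eq:A}
A_{i,i+1}=\langle x_{i,i-1}\,x_{i,i-2}\cdots x_{i,i+1}\rangle,\qquad
A_{i,j+1}=\tfrac12A_{ij}A_{j,j+1}-\{A_{ij},A_{j,j+1}\}\quad(i<j<n).
\end{equation}
The second formula is one of the Bondal relations. The overall sign of the brackets varies in the
literature; ours is that of~\cite{Choi}.

Let $m=(m_{ij})$ be a symmetric matrix with nonzero entries, and put
\begin{equation}\label{eq:m}
x_{ij}=\frac{m_{i+1,j}\,m_{i,j+1}}{m_{ij}\,m_{i+1,j+1}}\quad(i\ne j),\qquad
z_{ij}=\frac{m_{ij}}{m_{i+1,j}} .
\end{equation}
A rescaling $m_{ij}\mapsto t_it_jm_{ij}$ does not change $x$. We can use it to make $m$
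\emph{normalized}, meaning that all $m_{ii}=1$. For normalized $m$,
\begin{equation}\label{eq:z}
z_{i,j+1}=x_{ij}z_{ij}\quad(j\ne i),\qquad z_{ii}z_{i,i+1}=1 .
\end{equation}
Hence $x$ determines each row of $z$ up to sign, and determines a normalized $m$ up to a rescaling with
$t_i=\pm1$. By a dimension count, the torus of normalized matrices $m$ is a finite cover of $X_n$.
Relations~\eqref{eq:z} also show that $z_{ii},z_{i,i-1},\dots,z_{i,i+1}$ are the $n$ terms of
$A_{i,i+1}$ in~\eqref{eq:A}. So the choice of $m$ is the choice of the square roots in~$A$.

Let $M_k$ be the matrix that agrees with $m$ in the positions $(i,i-k)$ and is zero elsewhere. It is
invertible, and $M_k^\tp=M_{n-k}$. For $1\le k\le n$ put
\[
W_k=1+M_{k-1}M_k^{-1}.
\]
This matrix has ones on the diagonal, the entries $y_k(i)=z_{i,i+1-k}$ in the cyclic positions
$(i,i+1)$, and zeros elsewhere. For $0\le k\le n/2$ put $H_k=W_{k+1}\cdots W_{n-k}M_{n-k}$. Then
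$H_{n/2}=M_{n/2}$ for even $n$, and otherwise
\[
H_k=(M_k+M_{k+1})\,M_{k+1}^{-1}\,(M_{k+1}+M_{k+2})\cdots M_{n-k-1}^{-1}\,(M_{n-k-1}+M_{n-k}).
\]
It follows that $H_k$ is symmetric, involves only the layers $\ge k$ of $m$, and satisfies
\begin{equation}\label{eq:peel}
H_{k-1}=W_kH_kW_k^\tp .
\end{equation}
A rescaling by $t=\operatorname{diag}(t_i)$ turns $W_k$ into $tW_kt^{-1}$ and $H_k$ into $tH_kt$. Hence
$\det W_k$ and $\rank H_k$ depend only on~$x$.

\begin{Theorem}\label{thm:fact}
For normalized $m$, we have $A+A^\tp=H_0=W_1W_2\cdots W_n$.
\end{Theorem}

\begin{proof}
For integers $i<j\le i+n$ put
\[
L_{ij}=\sum_{i\ge l_i\ge l_{i+1}\ge\dots\ge l_{j-1}\ge j-n}z_{\mathbf l},\qquad
z_{\mathbf l}=z_{i,l_i}z_{i+1,l_{i+1}}\cdots z_{j-1,l_{j-1}} .
\]
Expand $W_1\cdots W_n$, taking the step from $t$ to $t+1$ in the factor $W_{t+1-l_t}$. We find that
$(H_0)_{ij}=L_{ij}$ for $1\le i<j\le n$, and that $(H_0)_{ii}=1+L_{i,i+n}=1+\prod_tz_{ti}=2$. Since
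$H_0$ is symmetric and $L_{i,i+1}=A_{i,i+1}$, it remains to check that $L$ obeys the recursion
in~\eqref{eq:A}. By cyclic symmetry we may shift the indices so that $j=n$ and $2\le i<n$.

Let $\partial_{ab}=x_{ab}\,\partial/\partial x_{ab}$ and $\partial_{aa}=0$. Then
\begin{equation}\label{eq:ham}
\{\log z_{tl},\cdot\,\}=\partial_{t-1,l-1}+\partial_{t+1,l}-\partial_{t,l-1}-\partial_{tl}.
\end{equation}
Indeed, by~\eqref{eq:z} it suffices to note two things. The right-hand sides for $l+1$ and $l$ differ by
$\{\log x_{tl},\cdot\,\}$ when $l\ne t$, and those for $l=t$ and $l=t+1$ add up to zero.

Write $z_l=z_{nl}$ and $S_l=z_1+\dots+z_l$, so that $S_0=0$ and $S_n=L_{n,n+1}$. The function $S_n$
depends only on the $x_{nt}$ with $1\le t<n$, and $\partial_{nt}S_n=\frac12S_n-S_t$ by~\eqref{eq:z}. For
$2\le t<n$ and $0\le l\le t$, formula~\eqref{eq:ham} therefore gives
\[
\{\log z_{tl},S_n\}=\delta_{t,n-1}\bigl(\tfrac12S_n-S_l\bigr)+\delta_{l,1}\,z_t-\delta_{l,0}\,z_{t+1}.
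\]
Consequently,
\[
\tfrac12L_{in}S_n-\{L_{in},S_n\}=\sum_{\mathbf l}z_{\mathbf l}\,S_{l_{n-1}}
+\sum_{\mathbf l}z_{\mathbf l}\Bigl(\sum_{t:\,l_t=0}z_{t+1}-\sum_{t:\,l_t=1}z_t\Bigr).
\]
The first sum is $L_{i,n+1}$. In the second sum, fix the entries $l_t\ge2$, which occupy the positions
$t<d$ for some $d$. The remaining entries are $l_t=1$ for $d\le t<e$ and $l_t=0$ for $e\le t<n$, where
$e$ runs from $d$ to~$n$. Increasing $e$ by one multiplies $z_{\mathbf l}$ by
$z_{e1}/z_{e0}=x_{en}=z_{e+1}/z_e$. So $z_{\mathbf l}$ is proportional to $z_e$, and these terms add up
to a multiple of
\[
\sum_{e=d}^nz_e\Bigl(\sum_{e<t\le n}z_t-\sum_{d\le t<e}z_t\Bigr)=0.\qedhere
\]
\end{proof}

Put $P_k=\prod_iy_k(i)$. The definitions give
\begin{equation}\label{eq:P}
\det W_k=1-(-1)^nP_k,\qquad P_{n+1-k}=P_k^{-1},\qquad
\frac{y_k(i)}{y_{k+1}(i)}=x_{i,i-k}\quad(1\le k<n).
\end{equation}
If $W_k$ is singular, its kernel is spanned by a vector $\kappa$ without zero entries. Conversely, any
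such vector determines a singular $W_k$ by $y_k(i)=-\kappa_i/\kappa_{i+1}$.

\begin{Remark}
Multiplying the corner entry of every $W_k$ by $\lambda$ turns the product into $A+\lambda A^\tp$. Thus
$\det(A+\lambda A^\tp)=\prod_k\bigl(1-(-1)^n\lambda P_k\bigr)$, which recovers the classical case of the
main theorem of~\cite{CSH}.
\end{Remark}

\section{Solving the rank condition}\label{sec:solve}

From now on $n=5$ or $6$. We name the variables as in~\cite{B}:
\begin{align*}
n=5\colon\quad& b_i=x_{i-1,i},\qquad a_i=x_{i-2,i};\\
n=6\colon\quad& a_i=x_{i-1,i},\qquad b_i=x_{i-1,i+1},\qquad c_i=c_{i+3}=x_{i,i+3}.
\end{align*}

\subsection{Expressing the rank condition in terms of the factors}

For $1\le k\le\lfloor n/2\rfloor$ put
\[
\D_k=\{x\in X_n\mid \det W_k=0,\ \rank H_{k-1}\le4\}.
\]
The matrix $H_{\lfloor n/2\rfloor}$ is always invertible. It equals $M_3$ for $n=6$, and it equals
$W_3M_3$ for $n=5$, where $P_3=1$ and $\det W_3=2$. Looking at the first singular matrix among
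$W_{k+1},W_{k+2},\dots$, we obtain from~\eqref{eq:peel}
\begin{equation}\label{eq:union}
\{\rank H_k\le4\}=\D_{k+1}\cup\dots\cup\D_{\lfloor n/2\rfloor}.
\end{equation}
In particular, $\D$ is the union of all the $\D_k$, by Theorem~\ref{thm:fact}.

\begin{Lemma}\label{lem:irr}
Each $\D_k$ is irreducible of codimension $n-4$. For $n=5$, the set $\D_2$ is given by
$a_1\cdots a_5=-1$. For $n=6$, the set $\D_3$ is given by
\begin{equation}\label{eq:curve}
c_1c_2c_3=1,\qquad 1+c_i+c_ic_{i-1}=0\quad\text{for one, or equivalently every, } i .
\end{equation}
\end{Lemma}

\begin{proof}
For $n=5$ the only condition is $P_k=-1$, where $P_2=\prod a_i$ and $P_1=\prod a_ib_i$ by~\eqref{eq:P}.

Let $n=6$. By~\eqref{eq:m}, $P_3=P_4^{-1}=c_1c_2c_3$. The matrix $H_2=W_3W_4M_4$ has rank at most $4$ if
and only if $P_3=1$ and $\ker W_3\subset\operatorname{im}W_4$. Take nonzero vectors with $W_3\kappa=0$
and $\ell^\tp W_4=0$. Then $\ell_i\kappa_i=c_i\ell_{i+1}\kappa_{i+1}$ by~\eqref{eq:P}, so
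\[
\ell^\tp\kappa=2\ell_{i+1}\kappa_{i+1}(1+c_i+c_ic_{i-1})\qquad\text{for every } i.
\]
This proves~\eqref{eq:curve}. These equations define an irreducible curve in the variables $c_i$,
parametrized by $c_2\ne0,-1$.

For $k=2$ and then $k=1$, we work with all matrices $m$, normalized or not. Once the layers $\ge k$ of
$m$ are fixed, choosing layer $k-1$ is the same as choosing the $y_k(i)$. Under the condition
$\det W_k=0$, this amounts to choosing the kernel vector $\kappa\in(\C^*)^6$ up to a factor.
By~\eqref{eq:peel}, $\rank H_{k-1}$ is the rank of the form $H_k$ on the hyperplane
$\operatorname{im}W_k^\tp=\kappa^\perp$. So the remaining equation of $\D_k$ is
\[
\kappa^\tp\adj(H_k)\,\kappa=0 .
\]
The left-hand side is a quadratic form in the six variables $\kappa_i$, whose coefficients are Laurent
polynomials in the layers $\ge k$. It is nondegenerate, hence irreducible, over the fraction field. The
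coefficients vanish simultaneously only on the set~\eqref{eq:union}, which has codimension $2$ by the
cases already treated. So they have no common factor, and Gauss's lemma shows that the equation is
irreducible.
\end{proof}

\subsection{Permuting the components}

\begin{Lemma}\label{lem:exchange}
For $1\le k<\lfloor n/2\rfloor$, there is a composition $\sigma_k$ of mutations and a transposition that
preserves the quiver and $A$ and maps $\D_{k+1}$ birationally onto $\D_k$. It is an isomorphism near the
generic point of $\D_{k+1}$.
\end{Lemma}

\begin{proof}
Layer $k$ of the quiver is the cycle $u_i=x_{i,i-k}$. Its ears at $i$ are $x_{i+1,i-k}$ and, if $k>1$,
also $x_{i,i+1-k}$. Let $\sigma_k$ be the map of Lemma~\ref{lem:cycle}. By~\eqref{eq:m}, it is induced by
multiplying $m_{i+1,i+1-k}$ by $r_i$ and keeping the other layers of $m$ fixed. This does not affect
$H_{k+1}$ or $W_1,\dots,W_{k-1}$, while
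\[
y_k(i)\mapsto y_k(i)/r_i,\qquad y_{k+1}(i)\mapsto r_{i-1}\,y_{k+1}(i).
\]
The nonconstant entries of $W_kW_{k+1}$ are $y_k(i)y_{k+1}(i+1)$ and
$y_k(i)+y_{k+1}(i)=(1+u_i)y_{k+1}(i)$. The former are clearly preserved, and the latter are preserved
by~\eqref{eq:r}. Hence $\sigma_k$ preserves $H_{k-1}$ and $H_0=A+A^\tp$, by~\eqref{eq:peel}. The new
value of $P_k$ is $P_k/\prod u_i=P_{k+1}$. So, where it is defined, $\sigma_k$ sends $\D_{k+1}$
into~$\D_k$.

The equations of $\D_{k+1}$ do not involve layer $k-1$ of $m$, so the $u_i=y_k(i)/y_{k+1}(i)$ take
arbitrary values on $\D_{k+1}$. The variables at which we mutate depend only on the $u_i$. Hence
$\sigma_k$ is an isomorphism near the generic point of $\D_{k+1}$, and its image is dense in $\D_k$ by
Lemma~\ref{lem:irr}.
\end{proof}

For the same reason, $\det W_k$ does not vanish identically on $\D_l$ when $l>k$, so the $\D_k$ are
distinct. To prove Theorem~\ref{thm:main}, it now suffices to treat $\D_2$ for $n=5$ and $\D_3$ for
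$n=6$.

\subsection{$n=5$}

The product $a_1\cdots a_5$ is a Casimir, since every vertex has as many arrows to layer $2$ as from it.
Thus $\D_2$ is a Poisson subvariety. In particular it is coisotropic, and its reduction is its whole
function field $\C(\D_2)$.

Let $m$ be normalized. The matrix $H_1=W_2W_3W_4M_4$ is supported in the positions $(i,i+d)$ with
$1\le d\le4$, and $(H_1)_{i,i+1}=m_{i,i+1}=1/y_1(i)$. So $H_1$ has zero diagonal, $W_1=W(H_1)$, and
\begin{equation}\label{eq:five}
A+A^\tp=W(H_1)\,H_1\,W(H_1)^\tp .
\end{equation}
This has the same form as~\eqref{eq:gram}, and $\rank H_1\le4$ on $\D_2$.

\begin{Lemma}\label{lem:five}
The map $m\mapsto H_1$ induces a birational map from $\D_2$ to $\HH_5$ modulo conjugation by signs.
\end{Lemma}

\begin{proof}
The set $\HH_5$ has dimension $9$. It is irreducible, because it is parametrized by an open set of
$5$-tuples of rank one matrices $w_i$. For a generic tuple, any four of the $w_i$ are independent. The
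kernel of their Gram matrix $H$ is then spanned by a vector $\kappa$ without zero entries. Define a
normalized $m$ by
\[
m_{i,i+1}=H_{i,i+1},\qquad m_{i-1,i+1}=-m_{i-1,i}\,\kappa_i/\kappa_{i+1}.
\]
The second formula says that $W_2^\tp\kappa=0$. So $m$ lies over $\D_2$, and $H_1\kappa=0$
by~\eqref{eq:peel}. The symmetric matrix $E=H_1-H$ is supported in the positions $(i,i\pm2)$ and kills
$\kappa$. Therefore the numbers $e_i=E_{i,i+2}\kappa_i\kappa_{i+2}$ satisfy $e_i=-e_{i-2}$. Five such
steps give $e_i=-e_i$, so $H_1=H$. We have constructed a rational section of $m\mapsto H_1$, compatible
with signs. It is dominant because $\D_2$ is irreducible of dimension~$9$.
\end{proof}

Lemmas~\ref{lem:gram} and~\ref{lem:five} identify $\C(\D_2)$ with $\F_5^{\,\iota}$, a subfield of index
two in $\F_5$. Comparing \eqref{eq:five} with~\eqref{eq:gram} gives $A_{ij}=G_{ij}$.

This identification is automatically Poisson. The cluster bracket and the Goldman bracket agree on the
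functions $A_{ij}=G_{ij}$, since both give the Bondal bracket. A generic matrix $(G_{ij})$ has rank $4$
and determines the $F_i$ up to an isometry. The points $p_i$, $q_i$ are fixed points of the holonomy
around the hole, which is generically nontrivial. Hence every element of $\F_5$ is algebraic over
$\C(G_{ij})$. A bracket extends uniquely to an algebraic extension, so the two brackets coincide.

It remains to write down the coordinates. Put $\tau_i=1+a_{i+2}+a_{i+2}a_i$. The matrix $H=H_1$ has
entries
\[
H_{i,i+1}=(b_ia_ia_{i+2}b_{i+1})^{-1/2},\qquad
H_{i,i+2}=\bigl(y_2(i)+y_3(i)+y_4(i)\bigr)m_{i+1,i+2}=H_{i,i+1}H_{i+1,i+2}\,b_{i+1}\tau_i,
\]
with $\prod_iH_{i,i+1}=P_1^{-1}$. Triangulate both pentagons by the diagonals $13$ and $14$.
Then~\eqref{eq:shear} becomes
\begin{gather*}
v_1=\frac{b_1a_1a_3}{\tau_1},\qquad v_2=b_2\tau_1,\qquad v_3=\frac{b_3a_3\tau_4}{\tau_1},\qquad
v_4=\frac{b_4a_4a_1}{\tau_4},\qquad v_5=b_5\tau_4,\\
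h_{13}h'_{13}=\frac{a_2a_4}{a_3\tau_4},\qquad (1+h_{13})(1+h'_{13})=\frac{\tau_1\tau_2}{a_3\tau_4},\\
h_{14}h'_{14}=\frac{a_5\tau_1}{a_1a_4},\qquad (1+h_{14})(1+h'_{14})=\frac{\tau_3\tau_4}{a_1a_4}.
\end{gather*}
The last two lines are the quadratic equations of part~(2).

The $v_i$ are the variables $b_i$ of the seed used in~\cite{B}, obtained by mutating at $a_1$ and then at
$a_3$ and $a_4$. Indeed, the first mutation multiplies $a_3$, $b_5$ by $1+a_1$ and divides $a_4$, $b_1$
by $1+a_1^{-1}$. After it, $a_3$ and $a_4$ are not adjacent, and their arrows to and from layer $1$ are
$b_1,b_3\to a_3\to b_2$ and $b_4\to a_4\to b_3,b_5$. The other two mutations then give the first line.

Finally, suppose that $H_1\in\HH_5$ and the nine shear coordinates are positive. Then $A$, for a suitable
choice of the square roots, is in the geometric locus by Lemma~\ref{lem:gram}. By Lemma~\ref{lem:five},
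every point of $\T_{2,1}$ outside a proper algebraic subset arises in this way. This proves
Theorem~\ref{thm:main} for $n=5$.

\subsection{$n=6$}

Put
\[
\beta_i=-b_i/c_i .
\]
The vertex $b_i$ sends arrows to $b_{i+1}$, $c_{i+1}$, $a_i$ and receives arrows from $b_{i-1}$,
$c_{i-1}$, $a_{i+1}$. The vertex $c_i$ sends arrows to $b_{i+1}$, $c_{i+1}$, $b_{i-2}$ and receives
arrows from $b_{i-1}$, $c_{i-1}$, $b_{i+2}$. Subtracting, and writing
$\partial_x=x\,\partial/\partial x$, we get
\[
\{\log\beta_i,\cdot\,\}=\partial_{a_i}-\partial_{a_{i+1}}+\partial_{b_{i+2}}-\partial_{b_{i-2}} .
\]
So the $\beta_i$, like the $a_i$, commute with all the $c_j$. The torus $X_6$ is therefore the Poisson
product of a torus $Y$ with coordinates $a_i$, $\beta_i$ and a torus with coordinates $c_1$, $c_2$,
$c_3$. The quiver of $Y$ is
\[
a_i\to a_{i+1}\to\beta_i\to a_i,\qquad \beta_i\to\beta_{i+2}.
\]
By (G1), this is the quiver of the following triangulation of the surface glued from two hexagons. The
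$a_i$ are the sides, and $\beta_i$ is the diagonal cutting off the sides $i$ and $i+1$. This diagonal is
drawn in the first hexagon for odd $i$ and in the second for even~$i$. Hence $\C(Y)=\F_6$.

By Lemma~\ref{lem:irr}, $\D_3=Y\times C$, where $C$ is the curve~\eqref{eq:curve}. This curve lies in the
two-dimensional symplectic leaf $c_1c_2c_3=1$, so it is Lagrangian there. Thus $\D_3$ is coisotropic, the
Hamiltonian fields of its equations span the tangent lines of $C$, and its reduction is $\C(Y)=\F_6$.

On $C$ we have $c_{i-1}c_{i+1}=c_i^{-1}$ and $-c_{i-1}=1+c_i^{-1}$. So on $\D_3$
\[
\beta_{i-1}\beta_{i+1}=b_{i-1}c_ib_{i+1},\qquad
\frac1{\beta_{i-1}}=\frac1{b_{i-1}}+\frac1{b_{i-1}c_i}.
\]
Together with \eqref{eq:A} and (G2), this gives
\[
A_{i,i+1}=\langle a_i\,b_{i-1}\,c_i\,b_{i+1}\,a_{i+1}\rangle
=\langle a_i\,\beta_{i-1}\,\beta_{i+1}\,a_{i+1}\rangle=G_{i,i+1}.
\]
The reduced bracket does not depend on the choice of extensions. So the recursion in~\eqref{eq:A}, which
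the $G_{ij}$ also obey by (G3), yields $A_{ij}=G_{ij}$ on $\D_3$ for all $i<j$. Since $\D_3$ projects
onto $Y$, the points with all $a_i,\beta_i>0$ map onto the whole geometric locus. This completes the
proof of Theorem~\ref{thm:main}.\qed

\begin{Remark}
The real points of $C$ form three arcs, on each of which exactly one $c_i$ is positive. The conditions
$-b_i/c_i>0$ give the three sign patterns listed in \cite[Appendix B]{B}.
\end{Remark}

\appendix

\section{Positivity condition for all $n$}

It is conjectured in \cite[Section 7]{B} that the geometric locus is characterized by the rank condition
together with a positivity condition, which is specified there for $n\le6$. Lemma~\ref{lem:gram} gives a
characterization of this kind for every $n\ge3$, with both conditions placed on the inner factor~$H$.

\begin{Theorem}\label{thm:pos}
A matrix $A\in\A_n$ lies in the geometric locus if and only if $A+A^\tp=W(H)HW(H)^\tp$ for a real
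symmetric matrix $H$ with zero diagonal and $\rank H\le4$ such that
\[
H_{ij}>0\quad(i\ne j),\qquad
\sqrt{H_{ik}H_{jl}}\ge\sqrt{H_{ij}H_{kl}}+\sqrt{H_{jk}H_{il}}\quad(i<j<k<l).
\]
\end{Theorem}

\begin{proof}
Consider a configuration with $H_{ij}>0$ for all $i\ne j$. By \eqref{eq:gram} and~\eqref{eq:shear}, all
$G_{ij}$, $v_i$ and $hh'$ are positive, and $h+h'$ is real. The second inequality reads
$\sqrt{(1+h)(1+h')}\ge1+\sqrt{hh'}$, that is, $h+h'\ge2\sqrt{hh'}$. This holds exactly when $h$ and $h'$
are both positive. By Lemma~\ref{lem:gram}, the conditions are therefore sufficient.

Conversely, a point of $\T_{g,s}$ gives two real, cyclically ordered polygons and real matrices $F_i$.
Choose homogeneous coordinates with $[p_i,p_j]>0$ and $[q_i,q_j]>0$ for $i<j$. Choose the sign of $F_i$
so that $w_i$ is a positive multiple of $q_i[p_i,\cdot\,]$. Then $H_{ij}>0$ for $i\ne j$, and the
cross-ratios $h$, $h'$ of every quadruple are positive.
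\end{proof}

\section{Invariant geodesic functions}

The following theorem is proved in \cite[Section 6]{B} by an induction over loops in the ribbon graph.
Our argument uses the standard model of the Clifford algebra of the determinant, as in~\cite{FW}, and the
familiar recursion for traces of gamma matrices.

\begin{Theorem}
In the algebra generated by the geodesic functions on $\T_{g,s}$, the subalgebra of $\iota$-invariants is
the Poisson algebra generated by $G_{12},G_{23},\dots,G_{n-1,n}$.
\end{Theorem}

\begin{proof}
By (G3) and the recursion in~\eqref{eq:A}, this Poisson algebra consists of the polynomials in the
$G_{ij}$, and these are invariant. Conversely, every geodesic function is, up to a constant sign, a trace
\[
f=\tr\bigl(F_{i_1}^{-1}F_{i_2}\cdots F_{i_{2k-1}}^{-1}F_{i_{2k}}\bigr).
\]
Such traces span the algebra, because $\tr X\tr Y=\tr XY+\tr XY^{-1}$. So the invariants are spanned by
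the sums $f+\iota f$. Put
\[
\gamma_i=\begin{pmatrix}0&F_i^{-1}\\F_i&0\end{pmatrix}.
\]
Then $\gamma_i\gamma_j+\gamma_j\gamma_i=G_{ij}\cdot1$ and
$f+\iota f=\tr(\gamma_{i_1}\cdots\gamma_{i_{2k}})$. Moving $\gamma_{i_1}$ through the other factors gives
\[
2\tr(\gamma_{i_1}\cdots\gamma_{i_{2k}})=\sum_{l=2}^{2k}(-1)^lG_{i_1i_l}
\tr(\gamma_{i_2}\cdots\widehat{\gamma_{i_l}}\cdots\gamma_{i_{2k}}),
\]
where the hat marks an omitted factor. By induction on $k$, $f+\iota f$ is a polynomial in the~$G_{ij}$.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Bondal}
Bondal A.I., A symplectic groupoid of triangular bilinear forms and the braid group,
\textit{Izv. Math.} \textbf{68} (2004), 659--708.

\bibitem{B}
Brodsky E., Chekhov L., Dangwal P., Hamlin S., Lian X., Shapiro M., Sottile S., Zhan J.,
Geometric leaves of symplectic groupoids, \textit{SIGMA} \textbf{22} (2026), 112, arXiv:2410.22620.

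\bibitem{CF}
Chekhov L.O., Fock V.V., Observables in 3D gravity and geodesic algebras,
\textit{Czechoslovak J. Phys.} \textbf{50} (2000), 1201--1208.

\bibitem{CM}
Chekhov L., Mazzocco M., Teichm\"uller spaces as degenerated symplectic leaves in Dubrovin--Ugaglia
Poisson manifolds, arXiv:1105.4501.

\bibitem{CS}
Chekhov L.O., Shapiro M., Log-canonical coordinates for symplectic groupoid and cluster algebras,
\textit{Int. Math. Res. Not.} \textbf{2023} (2023), 9565--9652, arXiv:2003.07499.

\bibitem{CSH}
Chekhov L.O., Shapiro M., Huang S., Characteristic equation for symplectic groupoid and cluster
algebras, arXiv:2101.10323.

\bibitem{Choi}
Choi W., Birational Weyl group action on the symplectic groupoid and cluster algebras,
arXiv:2601.18636.

\bibitem{EPS}
El Maazouz Y., Pfister A., Sturmfels B., Spinor-helicity varieties, preprint, 2024.

\bibitem{FW}
Fan Y.-W., Whang J.P., Surfaces, braids, Stokes matrices, and points on spheres, arXiv:2009.07104.

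\bibitem{Fock}
Fock V.V., Dual Teichm\"uller spaces, arXiv:dg-ga/9702018.

\bibitem{GSV}
Gekhtman M., Shapiro M., Vainshtein A., Cluster algebras and Poisson geometry,
\textit{Math. Surveys Monogr.}, Vol.~167, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{GS}
Goncharov A., Shen L., Donaldson--Thomas transformations of moduli spaces of G-local systems,
\textit{Adv. Math.} \textbf{327} (2018), 225--348.

\bibitem{ILP}
Inoue R., Lam T., Pylyavskyy P., On the cluster nature and quantization of geometric $R$-matrices,
arXiv:1607.00722.

\bibitem{LP}
Lam T., Pylyavskyy P., Total positivity in loop groups, I: Whirls and curls,
\textit{Adv. Math.} \textbf{230} (2012), 1222--1271.

\end{thebibliography}

\end{document}
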